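\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\St}{\mathbb S}
\newcommand{\F}{\mathscr F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\LL}{\Lambda}

\title{\bf Transience of Lotka--Volterra Predator--Prey Systems with Regime Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time behavior of the classical predator--prey equations when their coefficients are switched by a finite Markov chain. We prove that (i) the process is transient, unless all the vector fields are proportional or it starts at a common equilibrium, which settles a conjecture of Hening and Strickler; (ii) its energy at time $t$ is $t^{1+o(1)}$, and it has then made $(\chi^{-1}+o(1))\log t$ revolutions, where $\chi$ is an explicit relative entropy. The number of regimes is arbitrary, white noise may be present, and the growth rate of the prey and the death rate of the predator have to be positive only on average. The proof combines Lyapunov functions of small power, obtained from the Perron--Frobenius theorem, with a renewal argument. In two examples $\chi$ is computed in closed form.
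\end{abstract}

\section{Introduction}

A predator--prey system with regime switching is a triple $(X_t,Y_t,\LL_t)$. The prey density $X_t$ and the predator density $Y_t$ solve the Stratonovich equations
\begin{equation}\label{LV}
\begin{aligned}
\mathrm dX_t&=X_t(a_{\LL_t}-b_{\LL_t}Y_t)\dd t+X_t\,\sigma_{\LL_t}\circ\mathrm dW_t,&X_0&=x>0,\\
\mathrm dY_t&=Y_t(d_{\LL_t}X_t-c_{\LL_t})\dd t+Y_t\,\varsigma_{\LL_t}\circ\mathrm dW_t,&Y_0&=y>0.
\end{aligned}
\end{equation}
The regime $\LL_t$ is an irreducible continuous-time Markov chain on $\St:=\{1,\dots,N\}$, $1\le N<\infty$, with generator $Q=(q_{ij})$, and $W$ is an independent $m$-dimensional Brownian motion. The coefficients satisfy
\[
a_i,c_i\in\R,\qquad b_i,d_i>0,\qquad \sigma_i,\varsigma_i\in\R^m,\qquad i\in\St .
\]
The main case is that of \emph{telegraph noise}, where $\sigma_i=\varsigma_i=0$ and $a_i,c_i>0$ for all $i$. Each subsystem is then Volterra's model, whose orbits are closed curves around $(c_i/d_i,a_i/b_i)$.

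Switching can change the fate of a population. Bena\"im and Lobry \cite{BL} showed this for competing species, and Hening and Sabharwal \cite{HSa} develop a general theory of persistence and extinction. System \eqref{LV} has no self-limitation, and it calls for other methods. For telegraph noise with two regimes, Takeuchi, Du, Hieu and Sato \cite{TDHS} proved that both densities have lower limit $0$ and upper limit $\infty$ when the two equilibria differ. When the equilibria coincide, they found one possible alternative, convergence to the equilibrium, and conjectured that it does not occur. Hening and Strickler \cite{HS} confirmed this by means of a Lyapunov exponent and the theory of \cite{BS}. For noise in the growth rates, Arnold, Horsthemke and Stucki \cite{AHS} studied the absence of stationary solutions, and Khasminskii and Klebaner \cite{KK} studied the limit of small noise.

The results of \cite{HS,TDHS} say that a trajectory leaves every compact subset of $(0,\infty)^2$. They do not say whether it keeps coming back. Hening and Strickler \cite{HS} conjectured that it does not, that is,
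\begin{equation}\label{conj}
\lim_{t\to\infty}\Big(X_t+Y_t+\frac1{X_t}+\frac1{Y_t}\Big)=\infty\qquad\text{a.s.}
\end{equation}
In logarithmic coordinates every subsystem preserves area, so there is no evident outward drift. Planar processes which preserve Lebesgue measure can well be recurrent, as Brownian motion is. This leads to two questions.
\begin{enumerate}
\item[(i)] For which coefficients and initial states does \eqref{conj} hold?
\item[(ii)] When it holds, how fast does the process escape, and along what route?
\end{enumerate}
Theorem \ref{main} answers both, provided that $a$ and $c$ have positive stationary means. Apart from two trivial exceptions \eqref{conj} always holds, and the energy
\[
H_t:=H(X_t,Y_t),\qquad H(x,y):=x+y+|\log x|+|\log y|,
\]
is $t^{1+o(1)}$. The process spirals outwards. The logarithm of its amplitude gains on average a constant $\chi>0$ per revolution, and both species are nearly extinct most of the time.

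Our starting point is a device that Bao, Shao and Yuan \cite{BSY}, following Bardet, Gu\'erin and Malrieu \cite{BGM}, used to construct invariant measures. If a growth rate is negative on average, then a small power of the state, weighted by a Perron--Frobenius eigenvector, is a Lyapunov function. We use it for the opposite purpose. It first controls the environment during each part of a revolution, although single regimes may push the wrong way. A small \emph{negative} power of the amplitude then serves as a Lyapunov function from one revolution to the next. The sign of the average needed in this second step is not assumed. It comes from the positivity of relative entropy, in the spirit of Furstenberg's theorem on random matrices \cite{Fur}.

Section \ref{sec2} deals with the environment alone. It contains the Perron--Frobenius estimates, a renewal lemma, and the positivity of $\chi$ (Theorem \ref{entropy}). Section \ref{sec3} follows one large revolution and finds the limit law of the factor by which the amplitude changes (Theorem \ref{cycle}). Section \ref{sec4} iterates this for large initial data (Theorem \ref{far}), and Section \ref{sec5} treats arbitrary initial data. Examples \ref{ex1}, \ref{ex2} and \ref{ex3} illustrate the results.

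The letters $K$ and $\delta$ denote large and small positive constants. Unless we say otherwise they depend only on $Q$ and the coefficients, and their values may vary between lines.

\section{Entropy of the Environment}\label{sec2}

We first fix the notation. Let $\mu$ be the stationary distribution of $\LL$. For a vector $\beta=(\beta_i)_{i\in\St}$, write $\bar\beta:=\sum_i\mu_i\beta_i$ and $\beta(t):=\beta_{\LL_t}$. The pair $(\LL,W)$ is called the environment, $(\F_t)$ is its filtration, and $\PP_i$ refers to $\LL_0=i$. Convergence in law is denoted by $\Rightarrow$. Set
\[
A_t:=\int_0^ta(s)\dd s+\int_0^t\sigma(s)\cdot\mathrm dW_s,\qquad
C_t:=\int_0^tc(s)\dd s-\int_0^t\varsigma(s)\cdot\mathrm dW_s .
\]
With $U:=\log X$, $V:=\log Y$, $u:=\log x$ and $v:=\log y$, system \eqref{LV} reads
\begin{equation}\label{UV}
U_t=u+A_t-\int_0^tb(s)Y_s\dd s,\qquad V_t=v-C_t+\int_0^td(s)X_s\dd s .
\end{equation}
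In particular $X_t\le x\e^{A_t}$. This bounds $V$, and then $U$, on finite time intervals, so the solution is global. From now on we assume the averaging condition
\begin{enumerate}
\item[({\bf H})] $\bar a>0$ and $\bar c>0$.
\end{enumerate}

\begin{rem}
Telegraph noise satisfies ({\bf H}). If $\bar a<0$ or $\bar c<0$, then \eqref{UV} gives $X_t\to0$ or $Y_t\to\infty$, and \eqref{conj} is immediate. We do not treat vanishing means. The It\^o version of \eqref{LV} is covered by replacing $a_i$ with $a_i-|\sigma_i|^2/2$ and $c_i$ with $c_i+|\varsigma_i|^2/2$.
\end{rem}

\begin{defn}
The system is \emph{degenerate} if $\sigma_i=\varsigma_i=0$ for all $i$ and the vectors $(a_i,b_i,c_i,d_i)$, $i\in\St$, are proportional. A point $(x,y)$ is a \emph{rest point} if $\sigma_i=\varsigma_i=0$, $a_i=b_iy$ and $c_i=d_ix$ for all $i$.
\end{defn}

A degenerate system is a time change of a single Volterra system, so its trajectories stay on closed orbits.

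The next lemma is the source of our tail estimates. Part (i) is the argument of \cite{BSY,BGM}.

\begin{lem}\label{PF}
Let $Z_t:=\int_0^t\beta(s)\dd s+\int_0^t\gamma(s)\cdot\mathrm dW_s$ with $\beta_i\in\R$, $\gamma_i\in\R^m$, and let $\theta_r:=\inf\{t\ge0:Z_t\ge r\}$. For $r\in\R$ and $i\in\St$, with constants depending on $Q,\beta,\gamma$,
\begin{enumerate}
\item[\rm(i)] if $\bar\beta<0$, then $\PP_i(\theta_r<\infty)\le K\e^{-\delta r}$;
\item[\rm(ii)] if $\bar\beta>0$, then $\E_i\int_0^{\theta_r}\e^{Z_t}\dd t\le K\e^r$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $r>0$. For $p>0$ put $Q_p:=Q+\mathrm{diag}(p\beta_i+p^2|\gamma_i|^2/2)$. By the Perron--Frobenius theorem, $Q_p$ has a real eigenvalue $\lambda_p$ with a strictly positive eigenvector $\xi^{(p)}$, which we normalize by $\sum_i\mu_i\xi_i^{(p)}=1$. It\^o's formula shows that
\begin{equation}\label{mart}
\e^{pZ_t-\lambda_pt}\,\xi^{(p)}_{\LL_t}\quad\text{is a martingale.}
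\end{equation}
Since $\mu Q=0$, we have $\lambda_p=\sum_i\mu_i(p\beta_i+p^2|\gamma_i|^2/2)\xi^{(p)}_i$. The vectors $\xi^{(p)}$ are bounded, and each limit point as $p\to0$ lies in the kernel of $Q$. Hence $\xi^{(p)}\to(1,\dots,1)$ and $\lambda_p/p\to\bar\beta$.

If $\bar\beta<0$, fix a small $p$ with $\lambda_p<0$. Then $\e^{pZ_t}\xi^{(p)}_{\LL_t}$ is a positive supermartingale, and the maximal inequality gives (i).

If $\bar\beta>0$, start $\LL$ from $\mu$. Jensen's inequality and \eqref{mart} give $\e^{\bar\beta t}\le\E\e^{Z_t}\le K\e^{\lambda_1t}$, so $\lambda_1>0$. By Dynkin's formula,
\[
\lambda_1\E_i\int_0^{t\wedge\theta_r}\e^{Z_s}\xi^{(1)}_{\LL_s}\dd s\le\e^r\max_j\xi^{(1)}_j ,
\]
and (ii) follows as $t\to\infty$.
\end{proof}

Let $D$ be the smallest nonnegative number such that
\begin{equation}\label{D}
\tfrac12\bar at-D\le A_t\le2\bar at+D,\qquad \tfrac12\bar ct-D\le C_t\le2\bar ct+D,\qquad t\ge0 .
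\end{equation}
Four applications of Lemma \ref{PF}(i) give
\begin{equation}\label{Dtail}
\PP_i(D>r)\le K\e^{-\delta r},\qquad r\ge0 .
\end{equation}
For a stopping time $\tau$, we write $D_\tau$ for the same quantity in the environment shifted by $\tau$. It satisfies \eqref{Dtail} conditionally on $\F_\tau$.

Under $\PP_\mu$, let $\LL$ be stationary and let the environment be defined for all $t\in\R$. Put
\[
S_t:=\int_{-\infty}^td(s)\e^{A_s-A_t}\dd s,\qquad R_t:=\int_t^\infty b(s)\e^{C_t-C_s}\dd s .
\]
These processes are continuous and stationary. For $t\ge0$, $R_t$ is also defined under $\PP_i$. By \eqref{D},
\begin{equation}\label{Rb}
K^{-1}\e^{-D}\le R_0\le K\e^{D},
\end{equation}
so $\log R_0$ is integrable. The same argument for the time-reversed environment shows that $\log S_0$ is integrable. Define
\begin{equation}\label{chi}
f:=\frac{d(0)}{\bar aS_0},\qquad g:=\frac{b(0)}{\bar cR_0},\qquad M:=\frac fg,\qquad \chi:=\E_\mu\Big[f\log\frac fg\Big].
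\end{equation}
Differentiating $\log(\e^{A_t}S_t)$ and $\log(\e^{-C_t}R_t)$, we find
\begin{equation}\label{ell}
\ell_t:=\int_0^t\frac{d(s)}{S_s}\dd s=A_t+\log\frac{S_t}{S_0},\qquad
\int_0^t\frac{b(s)}{R_s}\dd s=C_t-\log\frac{R_t}{R_0}.
\end{equation}
Taking expectations gives $\E_\mu f=\E_\mu g=1$. Thus $\widehat\PP:=f\,\PP_\mu$ is a probability measure, and $\chi$ is its relative entropy with respect to $g\,\PP_\mu$.

The measure $\widehat\PP$ will describe the environment at the peak of a prey outbreak. To see this, put
\[
J_t:=\int_0^td(s)\e^{A_s}\dd s ,
\]
and define the stopping time $t_L$, $L>0$, by $J_{t_L}=L$. Let $\Theta_L$ be the smallest nonnegative number such that
\begin{equation}\label{Theta}
A_t\le\log L+\Theta_L\ \text{ for } 0\le t\le t_{2L},\qquad A_t\ge\log L-\Theta_L\ \text{ for } t\ge t_{L/2}.
\end{equation}
The proof of part (ii) below follows Feller's approach to the renewal theorem \cite[Chapter XI]{Fel}, and it uses the invariance of $\widehat\PP$ under a time change (cf.\ \cite{Tot}).

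\begin{lem}\label{renewal}
Let $i\in\St$.
\begin{enumerate}
\item[\rm(i)] $\PP_i(\Theta_L>r)\le K\e^{-\delta r}$ for $L\ge1$ and $r\ge0$.
\item[\rm(ii)] Let $\tau=\tau(L)$ be random times with $J_\tau/L\to1$ in probability as $L\to\infty$. Then, under $\PP_i$, the pair $(\log L-A_\tau,\LL_\tau)$ converges in law to $(\log S_0,\LL_0)$ under $\widehat\PP$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $r$ is large. Let $\theta^\pm$ be the first time at which $A_t\ge\log L\pm r/2$. Lemma \ref{PF}(ii) gives $\PP_i(J_{\theta^-}\ge L/2)\le K\e^{-r/2}$. If $J_{\theta^-}<L/2$ and $D_{\theta^-}\le r/2$, then $A_t\ge\log L-r$ for all $t\ge t_{L/2}$. If $D_{\theta^+}\le r/4$, then $r/4\le A_t-\log L\le r$ on $[\theta^+,\theta^++1]$. In that case $t_{2L}\le\theta^++1$, and so $A_t\le\log L+r$ for $t\le t_{2L}$. Now use \eqref{Dtail}.

\smallskip
(ii) For $0<\eta\le1/2$, the interval $I:=[t_{(1-\eta)L},t_{(1+\eta)L}]$ begins at a stopping time and has length at most $K\eta\e^{\Theta_L}$. By (i) and the strong Markov property, for each $\varepsilon>0$,
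\begin{equation}\label{cont}
\lim_{\eta\to0}\ \sup_{L\ge1}\ \PP_i\big(\LL\text{ is not constant on }I,\text{ or }\operatorname{osc}_IA>\varepsilon\big)=0 .
\end{equation}
It is therefore enough to treat $\tau=t_L$. Let $\phi$ be bounded and uniformly continuous on $\R\times\St$, and define $h_i$ by
\[
h_i(\log L):=\E_i\,\phi(\log L-A_{t_L},\LL_{t_L}).
\]
By \eqref{cont}, $h_i$ is uniformly continuous on $[0,\infty)$. So every sequence tending to infinity has a subsequence $(r_n)$ such that, for all $i$, $h_i(r_n+\cdot)$ converges locally uniformly to a bounded continuous function $h_i^*$. We must show that $h^*_i\equiv\widehat\E\phi(\log S_0,\LL_0)$.

Let $T$ be a finite stopping time. On $\{J_T<L\}$, the time $t_L-T$ is the passage time of the shifted environment at level $(L-J_T)\e^{-A_T}$. Take $L=\e^{r_n+r}$ and let $n\to\infty$. The strong Markov property and dominated convergence give
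\begin{equation}\label{harm}
h_i^*(r)=\E_i\,h^*_{\LL_T}(r-A_T),\qquad r\in\R .
\end{equation}
The Choquet--Deny theorem \cite{CD} states that if a bounded continuous function on $\R$ equals its convolution with a probability measure, then every point of the support of that measure is a period. Choose $j$ with $a_j>0$, and apply \eqref{harm} with $i=j$ and $T=\inf\{t\ge s:\LL_t=j\}$, where $s>0$. With positive probability the chain does not jump before time $s$, so the support of the law of $A_T$ contains $a_js$. Since $s$ is arbitrary, $h_j^*$ is a constant $h^*$. Taking for $T$ the hitting time of $j$ shows that $h_i^*\equiv h^*$ for all $i$.

To identify $h^*$, we work under $\PP_\mu$. Fix $r>0$, and put $F_t:=\phi(\log S_t,\LL_t)$ and $F^r_t:=F_{\ell^{-1}(\ell_t+r)}$. The substitution $z=\ell_t$ gives
\[
\Big|\int_0^T(F_t^r-F_t)\frac{d(t)}{S_t}\dd t\Big|\le2r\|\phi\|_\infty\qquad\text{for all constants }T>0 .
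\]
The integrand is stationary. Taking expectations, dividing by $T$ and letting $T\to\infty$, we get $\widehat\E F_0^r=\widehat\E F_0$. Since $\e^{A_t}S_t=S_0+J_t$, we have $\ell^{-1}(r)=t_L$ with $L=S_0(\e^r-1)$, and $\log S_{t_L}=r+\log S_0-A_{t_L}$. Both $f$ and $S_0$ depend only on the past. Hence the Markov property at time $0$ yields
\[
\widehat\E F_0=\widehat\E F_0^r=\widehat\E\,h_{\LL_0}\big(\log S_0+\log(\e^r-1)\big)+o(1),\qquad r\to\infty .
\]
Along $r=r_n$ the right side tends to $h^*$.
\end{proof}

The main result of this section supplies the sign on which transience depends.

\begin{thm}\label{entropy}
Assume {\rm({\bf H})}. If the system is not degenerate, then $0<\chi=\widehat\E\log M<\infty$, and
\begin{equation}\label{hell}
\widehat\E M^{-p}<1\qquad\text{for every }p\in(0,1).
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{renewal}, $|\log S_0|$ has an exponential tail under $\widehat\PP$. Given the past, $R_0$ has under $\widehat\PP$ the same law as under $\PP_{\LL_0}$, so $|\log R_0|$ also has an exponential tail. Hence $\chi$ is finite. We have $\widehat\E M^{-p}=\E_\mu[f^{1-p}g^p]$ and $\E_\mu f=\E_\mu g=1$. By the inequalities of H\"older and Jensen, both \eqref{hell} and $\chi>0$ hold unless $f=g$ a.s.

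Suppose that $f=g$ a.s. Given $\LL_0$, the variables $f$ and $g$ are independent, so both are functions of $\LL_0$. The same is then true of $S_0$ and $R_0$. By stationarity and continuity, the paths of $S$ and $R$ lie in finite sets, and so they are constant. Now \eqref{ell} gives $A_t=S_0^{-1}\int_0^td(s)\dd s$ and $C_t=R_0^{-1}\int_0^tb(s)\dd s$. The chain visits every state, and therefore
\[
\sigma_i=\varsigma_i=0,\qquad d_i=S_0a_i,\qquad b_i=R_0c_i,\qquad i\in\St .
\]
The identity $f=g$ becomes $a_i/\bar a=c_i/\bar c$. Thus the system is degenerate.
\end{proof}

We compute $\chi$ in two cases.

\begin{exa}\label{ex1}
Consider telegraph noise with $d_i=a_i$ and $b_i=c_i$. Then $S_0=R_0=1$ and
\[
\chi=\sum_{i\in\St}\frac{\mu_ia_i}{\bar a}\log\frac{a_i/\bar a}{c_i/\bar c}.
\]
For instance, let $N=2$ and $q_{12}=q_{21}=q$, and let $(a_i,b_i,c_i,d_i)$ take the values $(2,1,1,2)$ and $(1,2,2,1)$. Under $\widehat\PP$, the factor $M$ equals $2$ with probability $2/3$ and $1/2$ with probability $1/3$. So $\chi=\frac13\log2$ for every $q>0$. In particular $\chi$ does not tend to zero under fast switching, although the averaged system has only closed orbits.
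\end{exa}

\begin{exa}\label{ex2}
Let $N=1$ and $\sigma,\varsigma\ne0$, and put $\alpha:=2a/|\sigma|^2$ and $\gamma:=2c/|\varsigma|^2$. By Dufresne's identity \cite{Duf}, $\int_0^\infty\e^{-at+\sigma\cdot W_t}\dd t$ has the law of $2/(|\sigma|^2G_\alpha)$, where $G_\alpha$ is a standard gamma variable of shape $\alpha$. Hence $f$ and $g$ are independent, with the laws of $G_\alpha/\alpha$ and $G_\gamma/\gamma$. In terms of the digamma function $\psi$,
\[
\chi=\psi(\alpha+1)-\log\alpha+\log\gamma-\psi(\gamma).
\]
\end{exa}

\section{The Return Map}\label{sec3}

We now follow a trajectory from $(u,v)=(0,-L)$, with $L$ large, through one revolution. We call $L$ the amplitude. A revolution has three stages. In the three lemmas below, $o(1)$ and $O(\cdot)$ stand for deterministic bounds which hold on the stated event, uniformly in the admissible initial data.

\subsection{Outbreak of the Prey}

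At first the predator is so rare that the prey grows freely.

\begin{lem}\label{L1}
Let $(u,v)=(0,-L)$ and $\tau:=\inf\{t:V_t\ge-L^{1/8}\}$. For large $L$ there is an event $\Omega_1$ with $\PP_i(\Omega_1^c)\le KL^{-\delta}$ on which $\Theta_L\le\frac14\log L$ and
\[
\tau\le K\log L,\qquad \Big|\log\frac{X_\tau}L\Big|\le\Theta_L+1,\qquad \sup_{t\le\tau}\Big|\log\frac{H_t}L\Big|\le\Theta_L+K .
\]
As $L\to\infty$, the pair $(L/X_\tau,\LL_\tau)$ converges in law to $(S_0,\LL_0)$ under $\widehat\PP$.
\end{lem}

\begin{proof}
Take $\Omega_1:=\{D\le\log L,\ \Theta_L\le\frac14\log L\}$. On this event, \eqref{D} and \eqref{Theta} give $t_{2L}\le K\log L$, and $|A_t|+|C_t|\le K\log L$ for $t\le t_{2L}$. For $t\le\tau\wedge t_{2L}$ we have $Y_t\le\exp(-L^{1/8})$, so \eqref{UV} yields
\[
X_t=(1+o(1))\e^{A_t},\qquad V_t=-L+(1+o(1))J_t+O(\log L).
\]
It follows that $\tau<t_{2L}$ and $J_\tau=(1+o(1))L$. The bound on $X_\tau$ now comes from \eqref{Theta}, and the convergence from Lemma \ref{renewal}(ii). The same formulas give $H_t\le KL\e^{\Theta_L}$ on $[0,\tau]$. For the lower bound, note that $|V_t|\ge L/3$ when $t\le t_{L/2}$, while $X_t\ge\frac12L\e^{-\Theta_L}$ when $t_{L/2}\le t\le\tau$.
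\end{proof}

\subsection{Collapse of the Prey}

The prey is then converted into predators so quickly that the environment has no time to change.

\begin{lem}\label{L2}
Let $w:=x+y$ be large, $v\ge-w^{1/4}$ and $\Delta:=w^{-1/2}$. There is an event $\Omega_2\in\F_\Delta$ with $\PP_i(\Omega_2^c)\le Kw^{-1/4}$ on which $\LL_t=i$ and $K^{-1}w\le X_t+Y_t\le Kw$ for $t\le\Delta$, and
\[
U_\Delta\le-K^{-1}\sqrt w,\qquad b_iY_\Delta=(1+o(1))(d_ix+b_iy),\qquad \sup_{t\le\Delta}\big(|U_t-u|+|V_t-v|\big)\le K\sqrt w .
\]
\end{lem}

\begin{proof}
Let $\Omega_2$ be the event that $\LL_t=i$ and $|A_t|+|C_t|\le w^{-1/8}$ for all $t\le\Delta$. The bound on its probability follows from Doob's inequality. On $\Omega_2$, the functions $\widetilde X:=X\e^{-A}$ and $\widetilde Y:=Y\e^{C}$ satisfy
\[
\widetilde X'\le0,\qquad b_i\widetilde Y'=-\e^{A+C}d_i\widetilde X' .
\]
The total variation of $d_i\widetilde X+b_i\widetilde Y$ on $[0,\Delta]$ is thus at most $Kw^{-1/8}x$. Hence
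\begin{equation}\label{cons}
d_iX_t+b_iY_t=(1+o(1))(d_ix+b_iy),\qquad t\le\Delta .
\end{equation}
Together with \eqref{UV}, this gives the bounds on $X_t+Y_t$, $|U_t-u|$ and $|V_t-v|$. It also gives
\[
V_\Delta-U_\Delta\ge v-u+K^{-1}\sqrt w .
\]
Since $v-u\ge-w^{1/4}-\log w$ and $V_\Delta\le\log w+K$, the bound on $U_\Delta$ follows. Then $X_\Delta=o(1)$, and \eqref{cons} determines $Y_\Delta$.
\end{proof}

\subsection{Recovery of the Prey}

In the last and longest stage, the predator starves while the prey climbs back from a very low level.

\begin{lem}\label{L3}
Let $s:=-u$ be large and $v\le\sqrt s$. Put $t_*:=s/(8\bar a)$ and $\zeta:=\inf\{t:U_t=0\}$. There is an event $\Omega_3$ with $\PP_i(\Omega_3^c)\le Ks^{-1/2}$ on which $D\le\sqrt s$, $t_*<\zeta<\infty$, and
\begin{gather}
Y_t=(1+o(1))\,y\e^{-C_t}\ \text{ for }t\le t_*,\qquad V_t\le-\tfrac14\bar ct\ \text{ for }t_*\le t\le\zeta,\label{r1}\\
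\int_0^\zeta d(t)X_t\dd t\le\sqrt s,\qquad A_\zeta=s+\int_0^\zeta b(t)Y_t\dd t=(1+o(1))(s+yR_0).\label{r2}
\end{gather}
\end{lem}

\begin{proof}
For $t\ge t_*$ put $Z_t:=U_{t_*}+A_t-A_{t_*}$, so that $U_t\le Z_t$. The time $\theta:=\inf\{t\ge t_*:Z_t\ge1\}$ is a.s.\ finite. Lemma \ref{PF}(ii), applied at time $t_*$ with $r=1-U_{t_*}$, gives $\E_i\int_{t_*}^\theta\e^{Z_t}\dd t\le K$. So the event
\[
\Omega_3:=\Big\{D\le\sqrt s,\ \int_{t_*}^\theta d(t)\e^{Z_t}\dd t\le\tfrac12\sqrt s\Big\}
\]
has the required probability. We work on this event.

For $t\le t_*$, \eqref{D} gives $U_t\le-s+A_t\le-s/2$. Hence $\zeta>t_*$ and $\int_0^{t_*}d(t)X_t\dd t=o(1)$, which proves the first part of \eqref{r1}. It also follows that $\int_0^\theta d(t)X_t\dd t\le\sqrt s$. Therefore
\[
V_t\le3\sqrt s-\tfrac12\bar ct\le-\tfrac14\bar ct,\qquad t_*\le t\le\theta .
\]
Thus $\int_{t_*}^\theta b(t)Y_t\dd t=o(1)$, so $U_\theta=1-o(1)$ and $\zeta<\theta$. The identity for $A_\zeta$ is \eqref{UV} at time $\zeta$. Its asymptotic form follows from \eqref{r1} and the bound $y\int_{t_*}^\infty b(t)\e^{-C_t}\dd t\le K\e^{2\sqrt s-\bar ct_*/2}=o(1)$.
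\end{proof}

\subsection{One Revolution}

Start from $(u,v)=(0,-L)$. With $\tau$ as in Lemma \ref{L1}, put
\[
w:=X_\tau+Y_\tau,\qquad\tau':=\tau+w^{-1/2},\qquad T:=\inf\{t\ge\tau':U_t=0\},\qquad L':=-V_T,
\]
where $T:=\infty$ if $\tau=\infty$. When $T<\infty$ and $L'>0$, let
\[
\Gamma:=\max\Big\{\Big|\log\frac{L'}L\Big|,\ \Big|\log\frac TL\Big|,\ \sup_{t\le T}\Big|\log\frac{H_t}L\Big|\Big\}.
\]
Let $G\in\F_T$ be the event that $T<\infty$, $L'>0$, and the following hold.
\begin{enumerate}
\item[(G1)] On $[0,T]$ the path $(U_t,V_t)$ avoids the origin. Its continuous argument, started at $-\pi/2$, stays in $[-\pi,3\pi/2]$ and ends at $3\pi/2$.
\item[(G2)] $\int_0^T1\wedge(X_t+Y_t)\dd t\le L^{2/3}$.
\item[(G3)] $\Gamma\le\log L$.
\end{enumerate}

\begin{thm}\label{cycle}
Assume {\rm({\bf H})}. For all large $L$, all $i\in\St$ and all $r\ge0$,
\begin{equation}\label{good}
\PP_i(G^c)\le KL^{-\delta},\qquad\PP_i(G\cap\{\Gamma>r\})\le K\e^{-\delta r}.
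\end{equation}
As $L\to\infty$, the conditional law of $L'/L$ given $G$ converges weakly to the law of $M$ under $\widehat\PP$.
\end{thm}

\begin{proof}
The proof has three parts.

\smallskip\noindent({\bf i}) Joining the stages. On $\Omega_1$ we have $K^{-1}L^{3/4}\le w\le KL^{5/4}$, so $V_\tau=-L^{1/8}\ge-w^{1/4}$. Thus Lemma \ref{L2} applies at time $\tau$. On its event, $s:=-U_{\tau'}$ and $y':=Y_{\tau'}$ satisfy
\begin{equation}\label{mid}
K^{-1}\sqrt w\le s\le K\sqrt w,\qquad y'=(1+o(1))\frac{d(\tau)}{b(\tau)}X_\tau,\qquad\LL_{\tau'}=\LL_\tau .
\end{equation}
In particular $0<\log y'\le\sqrt s$, so Lemma \ref{L3} applies at time $\tau'$. Let $\Omega'$ be the intersection of the three events. By the strong Markov property and a union bound, $\PP_i(\Omega')\ge1-KL^{-\delta}$. On $\Omega'$ we have $T=\tau'+\zeta$, where $\zeta$ is the duration of the third stage.

On $[0,\tau]$ the path lies in $\{V<0\}$, and it ends with $U>0$. On $[\tau,\tau']$ it avoids $\{U\le0,V\le0\}$, because $X+Y>2$, and it ends with $U<0<V$. On $[\tau',T)$ it lies in $\{U<0\}$, and $V_T<0$. This proves (G1). By \eqref{r1} and \eqref{r2}, the integral in (G2) is at most $\tau'+Ks\le KL^{5/8}$. So (G2) holds on $\Omega'$ as well.

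\smallskip\noindent({\bf ii}) Tail of $\Gamma$. On $[\tau,\tau']$, Lemma \ref{L2} gives $K^{-1}w\le H_t\le Kw$. For the third stage, shift time by $\tau'$ and write $D':=D_{\tau'}$ and $R':=R_{\tau'}$. Since $D'\le\sqrt s=o(\zeta)$, \eqref{D} shows that $K^{-1}\zeta\le A_\zeta\le K\zeta$. Then \eqref{r2}, \eqref{mid} and \eqref{Rb} give
\[
K^{-1}w\e^{-D'}\le\zeta\le Kw\e^{D'} .
\]
For $t\le\zeta$, it follows from \eqref{UV}, \eqref{r1} and \eqref{r2} that $|U_t|+|V_t|\le K\zeta$, $X_t\le1$ and $Y_t\le Kw\e^{D'}$. Hence $H_t\le Kw\e^{D'}$ and $\bar c\zeta/4\le L'\le K\zeta$.

Next we bound $H_t$ from below. For $t\le1$ we have $Y_t\ge K^{-1}w\e^{-D'}$. Consequently, for $t\ge1$,
\[
-U_t\ge s-A_t+K^{-1}w\e^{-D'} .
\]
If $t\le t_*$, then $s-A_t\ge0$. If $t_*\le t\le\zeta$, then $s-A_t\ge-2\bar at\ge-K|V_t|$ by \eqref{r1}. In every case $H_t\ge K^{-1}w\e^{-D'}$.

Combining these bounds with Lemma \ref{L1}, we obtain $\Gamma\le\Theta_L+D'+K$ on $\Omega'$. By \eqref{Dtail} and Lemma \ref{renewal}(i),
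\[
\PP_i(\Omega'\cap\{\Gamma>r\})\le K\e^{-\delta r}.
\]
The choice $r=\log L$ proves the first part of \eqref{good}. The event $(G\setminus\Omega')\cap\{\Gamma>r\}$ is empty for $r\ge\log L$, by (G3). For $r<\log L$ its probability is at most $KL^{-\delta}\le K\e^{-\delta r}$. This proves the second part.

\smallskip\noindent({\bf iii}) Limit law. In the shifted time of the third stage, $L'=C_\zeta+O(\sqrt s)=C_\zeta+o(\zeta)$. Since $\zeta\ge t_*\to\infty$, the strong law of large numbers gives $C_\zeta/A_\zeta\to\bar c/\bar a$ in probability. By \eqref{r2} and \eqref{mid},
\[
\frac{L'}L=(1+\varepsilon_L)\,\frac{\bar c}{\bar a}\,\frac{d(\tau)}{b(\tau)}\,\frac{X_\tau}L\,R'+\varepsilon_L',
\]
where $\varepsilon_L,\varepsilon'_L\to0$ in probability. Given $\F_{\tau'}$, the variable $R'$ has the law of $R_0$ under $\PP_{\LL_{\tau'}}$. Moreover $\LL_{\tau'}=\LL_\tau$ with probability tending to one. So Lemma \ref{L1} gives $(L/X_\tau,\LL_\tau,R')\Rightarrow(S_0,\LL_0,R_0)$, the limit being taken under $\widehat\PP$. Therefore
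\[
\frac{L'}L\Rightarrow\frac{\bar c\,d(0)R_0}{\bar a\,b(0)S_0}=M .\qedhere
\]
\end{proof}

\section{Transience: Large Initial Data}\label{sec4}

In this section the system is not degenerate, and we iterate the return map. If $H_t\to\infty$, then $(U_t,V_t)\ne(0,0)$ for large $t$, and we write $\vartheta_t$ for a continuous argument of $(U_t,V_t)$. Up to an additive constant, $\vartheta_t/2\pi$ counts the revolutions. Let $\mathcal E$ be the event that
\begin{equation}\label{asym}
\lim_{t\to\infty}\frac{\log H_t}{\log t}=1,\qquad
\lim_{t\to\infty}\frac{\vartheta_t}{2\pi\log t}=\frac1\chi,\qquad
\lim_{t\to\infty}\frac1t\int_0^t1\wedge(X_s+Y_s)\dd s=0 .
\end{equation}
This event is invariant under time shifts. Denote by $\Phi(u,v,i)$ its probability when $(U_0,V_0,\LL_0)=(u,v,i)$.

\begin{thm}\label{far}
Assume {\rm({\bf H})}, and let the system be nondegenerate. There is $p>0$ such that
\begin{equation}\label{escape}
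\Phi(0,-L,i)\ge1-KL^{-p},\qquad L\ge1,\ i\in\St .
\end{equation}
Moreover, $\Phi(u,v,i)\to1$ as $|u|+|v|\to\infty$.
\end{thm}

\begin{proof}
({\bf i}) Start at $(0,-L)$. Fix $\delta$ as in \eqref{good}, and take $0<p<1\wedge\delta$. By \eqref{good}, the variables $(L'/L)^{-p}\mathbf 1_G$ and $\log(L'/L)\mathbf 1_G$ are uniformly integrable. So Theorems \ref{entropy} and \ref{cycle} provide $\rho<1$ and $L_*>1$ such that
\begin{equation}\label{drift}
\E_i[(L')^{-p};G]\le\rho L^{-p}\ \text{ for }L\ge L_*,\qquad\lim_{L\to\infty}\E_i[\log(L'/L);G]=\chi .
\end{equation}
We take $L_*$ so large that \eqref{good} holds for $L\ge L_*$. It suffices to prove \eqref{escape} for such $L$.

Put $T_0:=0$ and $L_0:=L$, and repeat the construction of Section \ref{sec3}. The $n$th revolution ends at time $T_n$ with amplitude $L_n$, and $G_n$ and $\Gamma_n$ are the corresponding $G$ and $\Gamma$. We stop at the first index $\nu\ge1$ for which $G_\nu$ fails or $L_\nu<L_*$. By \eqref{drift} and the strong Markov property,
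\begin{equation}\label{geo}
\E_i[L_n^{-p};\nu>n]\le\rho^nL^{-p}.
\end{equation}
By \eqref{good}, \eqref{drift} and Markov's inequality,
\[
\PP_i(\nu=n+1)\le\E_i\big[KL_n^{-\delta}+L_*^pL_n^{-p};\nu>n\big]\le K\rho^nL^{-p}.
\]
Hence $\PP_i(\nu<\infty)\le KL^{-p}$.

It remains to show that $\mathcal E$ holds a.s.\ on $\{\nu=\infty\}$. On that event $L_n\to\infty$, by \eqref{geo}. The variables $\mathbf 1_{\{\nu>n\}\cap G_{n+1}}\log(L_{n+1}/L_n)$ have uniformly bounded second moments by \eqref{good}. By \eqref{drift}, their conditional means given the first $n$ revolutions tend to $\chi$ on $\{\nu=\infty\}$. The strong law for martingale differences now gives $\log L_n=(\chi+o(1))n$. Also $\Gamma_n=O(\log n)$, by \eqref{good} and the Borel--Cantelli lemma. Since $\chi>0$, it follows that $\log T_n=(\chi+o(1))n$. Thus, uniformly for $t\in[T_n,T_{n+1}]$,
\[
\log t=(\chi+o(1))n,\qquad\log H_t=(\chi+o(1))n,\qquad\vartheta_t=2\pi n+O(1),
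\]
where the last relation comes from (G1). By (G2), the integral in \eqref{asym} is at most $\sum_{k\le n}L_k^{2/3}=t^{2/3+o(1)}$. This proves \eqref{escape}.

\smallskip\noindent({\bf ii}) Start at any distant point. Let $w:=x+y$. Every sequence of initial states with $|u|+|v|\to\infty$ has a subsequence of one of the four types below. We show that $\Phi\to1$ for each type, using the strong Markov property and the shift invariance of $\mathcal E$.

(a) $u\to-\infty$ and $v\le\sqrt{-u}$. By Lemma \ref{L3}, with probability tending to one the process reaches a point $(0,-L)$ with $L\ge\bar c|u|/(32\bar a)$. Now apply \eqref{escape}.

(b) $w\to\infty$ and $v\ge-w^{1/4}$. By Lemma \ref{L2}, with probability tending to one we have $U_\Delta\le-K^{-1}\sqrt w$ and $V_\Delta\le\log w+K$. This leads to (a).

(c) $w\to\infty$ and $v<-w^{1/4}$. Then $x\to\infty$, so $D\le\frac12\log x$ with probability tending to one. Assume this, and let $\theta$ be the first time at which $V_t\ge-(X_t+Y_t)^{1/4}$. As long as $t\le\theta$ and $\int_0^tb(s)Y_s\dd s\le1$, we have
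\[
X_t\ge\e^{-1}\sqrt x\,\e^{\bar at/2},\qquad Y_t\le\exp(-X_t^{1/4}).
\]
These bounds make the integral $o(1)$, so by continuity they hold for all $t\le\theta$. The time $\theta$ is finite, since otherwise \eqref{UV} would give $V_t\to\infty$. As $X_\theta\ge\e^{-1}\sqrt x$, this leads to (b).

(d) $u$ is bounded and $v\to-\infty$. For fixed $t$, the bound $X_s\le x\e^{A_s}$ and \eqref{UV} give $\sup_{s\le t}Y_s\to0$ a.s., and so $U_t-u-A_t\to0$ a.s. Since $A_t\to\infty$ as $t\to\infty$, we can choose $t$ so that, far along the sequence, $X_t$ exceeds any given level with probability as close to one as we like. By (b) and (c), $\Phi$ tends to one as $w\to\infty$. This finishes the proof.
\end{proof}

\section{Transience: General Case}\label{sec5}

To apply Theorem \ref{far}, we need the trajectory to leave every compact set. For telegraph noise with two regimes this is known from \cite{TDHS} and \cite{HS}. The proof below covers any number of regimes, and it uses preservation of area in place of a Lyapunov exponent.

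\begin{lem}\label{exit}
Let the system be nondegenerate, and suppose that $(x,y)$ is not a rest point. Then $\sup_{t\ge0}H_t=\infty$ a.s.
\end{lem}

\begin{proof}
Write $z_t:=(U_t,V_t)$. Fix a compact set $\mathcal K\subset\R^2$, and let $\mathcal B$ be the event that $z_t\in\mathcal K$ for all $t$. We show that $\PP_i(\mathcal B)=0$. Here $K$ may depend on $\mathcal K$.

\smallskip\noindent({\bf i}) Reduction to telegraph noise. On $\mathcal B$, by \eqref{UV}, every increment of $A$ or $C$ over an interval of length $s$ lies in $[s/K-K,Ks+K]$. Fix $s>K^2$ and $j\in\St$. Almost surely the chain spends infinitely many disjoint intervals of length $s$ in state $j$. Given $\LL$, the increments of $A$ over these intervals are independent Gaussian variables with mean $a_js$ and variance $|\sigma_j|^2s$, and likewise for $C$. So $\PP_i(\mathcal B)=0$ unless $\sigma_j=\varsigma_j=0$ and $a_j,c_j>0$ for all $j$. We assume this from now on. Then $N\ge2$, by nondegeneracy.

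In regime $j$ the point $z_t$ follows the flow $\varphi^j_t$ of the field $\mathbf F_j:=(a_j-b_j\e^v,\ d_j\e^u-c_j)$. This flow preserves area. Its orbits are the level sets of the strictly convex proper function
\[
E_j(u,v):=d_j\e^u-c_ju+b_j\e^v-a_jv ,
\]
and all of them are periodic or stationary.

\smallskip\noindent({\bf ii}) Only a rest point can be trapped. For $z\in\R^2$, let $O$ be the closure of the set of points reached from $z$ by finite compositions of the maps $\varphi^j_t$, $t\ge0$. Suppose that $O$ is bounded, and put $e_j:=\max_OE_j$. Since $O$ is forward invariant under each flow,
\[
\{E_j=e_j\}\subset O\subset\{E_j\le e_j\}.
\]
So the convex hull of $O$ equals $\{E_j\le e_j\}$ for every $j$. If the hull is a single point, then $z$ is a rest point. Otherwise its boundary is a closed level curve of every $E_j$. On this curve the function $b_kE_j-b_jE_k=\alpha_1\e^u+\alpha_2u+\alpha_3v$ is constant. The curve has two points with the same $u$, so $\alpha_3=0$. As $u$ ranges over an interval, $\alpha_1=\alpha_2=0$ too. This holds for all $j,k$, which contradicts nondegeneracy.

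Thus, if $z$ is not a rest point, some finite composition of the flows takes $z$ out of $\mathcal K$. By irreducibility the chain can approximate this composition, passing quickly through any intermediate regimes. So the probability of leaving $\mathcal K$ is bounded below on a neighborhood of $z$, for every initial regime. On the other hand, by L\'evy's zero--one law, $\PP_i(\mathcal B\mid\F_n)\to1$ a.s.\ on $\mathcal B$. Hence, a.s.\ on $\mathcal B$, every limit point of $(z_n)_{n\in\mathbb N}$ is a rest point. If there is no rest point, we are done. Otherwise the rest point $z^*=(\log x^*,\log y^*)$ is unique. All the fields are smooth and vanish there, so $z_t\to z^*$ a.s.\ on $\mathcal B$.

\smallskip\noindent({\bf iii}) No convergence to the rest point. Fix a path of $\LL$. For any $n$ and $\varepsilon$, the initial points for which $|z_t-z^*|\le\varepsilon$ for all $t\ge n$ form a set of area at most $\pi\varepsilon^2$, because area is preserved. These sets increase with $n$. Hence, for each path of $\LL$, the initial points attracted to $z^*$ form a null set.

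We now have $\mathbf F_j=(b_j(y^*-\e^v),\ d_j(\e^u-x^*))$, and $d_j/b_j$ is not constant in $j$, by nondegeneracy. By irreducibility there are $j\ne k$ with $q_{jk}>0$ and $b_jd_k\ne b_kd_j$. Then
\[
\det(\mathbf F_j,\mathbf F_k)=(b_jd_k-b_kd_j)(y^*-\e^v)(\e^u-x^*)
\]
vanishes at only four points of each nonconstant orbit of $\varphi^j$. Consider the first jump of $\LL$ from $j$ to $k$, and let $s$ and $t$ be the holding times just before and just after it. Condition on the sequence of visited states and on all the other holding times. Then $s$ and $t$ are independent exponential variables. The position at the end of these two sojourns is $\varphi^k_t\varphi^j_s(z')$, where $z'\ne z^*$ is fixed, and the path of the chain from then on is also fixed. The map $(s,t)\mapsto\varphi^k_t\varphi^j_s(z')$ has Jacobian $\det(\mathbf F_j,\mathbf F_k)(\varphi^j_s(z'))$, which is nonzero almost everywhere. So the position has an absolutely continuous conditional law, and it a.s.\ avoids the null set of attracted points. Therefore $\PP_i(z_t\to z^*)=0$.
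\end{proof}

We can now answer the questions of the Introduction.

\begin{thm}\label{main}
Assume {\rm({\bf H})}, and let $(x,y)\in(0,\infty)^2$ and $i\in\St$. If the system is degenerate or $(x,y)$ is a rest point, then $(X_t,Y_t)$ stays in a compact subset of $(0,\infty)^2$. In every other case, almost surely,
\[
\lim_{t\to\infty}\Big(X_t+Y_t+\frac1{X_t}+\frac1{Y_t}\Big)=\infty ,
\]
and the three limits \eqref{asym} hold with the constant $\chi\in(0,\infty)$ of \eqref{chi}.
\end{thm}

\begin{proof}
In the two exceptional cases the trajectory is constant or stays on a closed orbit. In the remaining cases, Lemma \ref{exit} shows that $\inf\{t:H_t\ge r\}$ is a.s.\ finite for every $r$. By the strong Markov property at this time,
\[
\Phi(u,v,i)\ge\inf\big\{\Phi(u',v',j):H(\e^{u'},\e^{v'})\ge r,\ j\in\St\big\}.
\]
By Theorem \ref{far}, the right side tends to one as $r\to\infty$. So \eqref{asym} holds a.s. In particular $H_t\to\infty$, which is equivalent to \eqref{conj}.
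\end{proof}

\begin{rem}
For telegraph noise with $N=2$, Theorem \ref{main} is the conjecture of Hening and Strickler, whether or not the two equilibria coincide. It also measures the oscillations found in \cite{HS,TDHS}. Since $\vartheta_t\to\infty$, the path crosses each of the four half-axes of the $(u,v)$-plane at arbitrarily late times. At these times the first limit in \eqref{asym} shows that the densities reach peaks of height $t^{1+o(1)}$ and troughs as low as $\exp(-t^{1+o(1)})$. The third limit says that the empirical distribution of $(X_t,Y_t)$ nevertheless converges to the point mass at $(0,0)$.
\end{rem}

The last example shows that no single regime needs to oscillate.

\begin{exa}\label{ex3}
Let $N=2$, $q_{12}=q_{21}>0$ and $\sigma_i=\varsigma_i=0$, and let $(a_i,b_i,c_i,d_i)$ take the values $(3,1,-1,1)$ and $(-1,1,3,1)$. In the first regime alone the predator grows without bound. In the second alone both species die out. Neither has a periodic orbit or an equilibrium in $(0,\infty)^2$. However $\bar a=\bar c=1$, so Theorem \ref{main} applies. The switched system makes infinitely many revolutions, and their number up to time $t$ is asymptotic to $\chi^{-1}\log t$.
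\end{exa}

\begin{thebibliography}{99}

\bibitem{AHS} L. Arnold, W. Horsthemke and J. W. Stucki, The influence of external real and white noise on the Lotka--Volterra model, \emph{Biometrical J.} 21 (1979), 451--471.

\bibitem{BSY} J. Bao, J. Shao and C. Yuan, Approximation of invariant measures for regime-switching diffusions, \emph{Potential Anal.} 44 (2016), 707--727.

\bibitem{BGM} J.-B. Bardet, H. Gu\'erin and F. Malrieu, Long time behavior of diffusions with Markov switching, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 7 (2010), 151--170.

\bibitem{BL} M. Bena\"im and C. Lobry, Lotka--Volterra with randomly fluctuating environments or ``how switching between beneficial environments can make survival harder'', \emph{Ann. Appl. Probab.} 26 (2016), 3754--3785.

\bibitem{BS} M. Bena\"im and E. Strickler, Random switching between vector fields having a common zero, \emph{Ann. Appl. Probab.} 29 (2019), 326--375.

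\bibitem{CD} G. Choquet and J. Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, \emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem{Duf} D. Dufresne, The distribution of a perpetuity, with applications to risk theory and pension funding, \emph{Scand. Actuar. J.} (1990), 39--79.

\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, New York, 1971.

\bibitem{Fur} H. Furstenberg, Noncommuting random products, \emph{Trans. Amer. Math. Soc.} 108 (1963), 377--428.

\bibitem{HSa} A. Hening and S. Sabharwal, Population dynamics under random switching, arXiv:2507.19615.

\bibitem{HS} A. Hening and E. Strickler, On a predator-prey system with random switching that never converges to its equilibrium, \emph{SIAM J. Math. Anal.} 51 (2019), 3625--3640; arXiv:1710.01220.

\bibitem{KK} R. Z. Khasminskii and F. C. Klebaner, Long term behavior of solutions of the Lotka--Volterra system under small random perturbations, \emph{Ann. Appl. Probab.} 11 (2001), 952--963.

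\bibitem{TDHS} Y. Takeuchi, N. H. Du, N. T. Hieu and K. Sato, Evolution of predator--prey systems described by a Lotka--Volterra equation under random environment, \emph{J. Math. Anal. Appl.} 323 (2006), 938--957.

\bibitem{Tot} H. Totoki, Time changes of flows, \emph{Mem. Fac. Sci. Kyushu Univ. Ser. A} 20 (1966), 27--55.

\end{thebibliography}

\end{document}
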